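# Fast color and helicity sums for parton-level event generation with $k_T$-dependent initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm to generate tree-level events with up to two space-like initial-state partons, for any Standard Model process and any number $n$ of final-state particles. If the number of external fermions is bounded, it evaluates a color-dressed amplitude in $O(n^22^n)$ operations instead of $O(3^n)$. It then estimates the complete color and helicity sum, without bias and to any fixed relative precision, in $O(2.96^n)$ operations. For arbitrarily many fermions the latter bound becomes $O(3.07^n)$. The exact color sum takes $O(n^29^n)$ operations, improving on $O(17^n)$. The bounds are uniform in phase space and also hold for on-shell initial states. They are proven operation counts; no implementation or timings are reported.

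## 1 Introduction

Collider data are compared with theory through simulated events, and each such event starts from a parton-level hard process. Generating it requires a phase space point and the squared matrix element at that point, summed over colors and helicities. With many jets in the final state, this sum becomes a limiting factor.

In $k_T$-factorization [1] the initial-state partons carry transverse momentum and are off-shell. Gauge invariant tree-level amplitudes for them follow from eikonal Feynman rules [2,3], and van Hameren's program KaTie [4] turned these rules into an event generator for the Standard Model. It uses a decomposition into color connections, whose number grows factorially. The reach stated in [4] is at least four final-state particles, with a practical limit of six color pairs.

For on-shell partons the problem has been studied extensively. Recursion on color-dressed currents [5–8] gives one amplitude in $O(3^n)$ operations. For the exact color sum at fixed helicities, the best exponential bound we know of is $O(17^n)$, obtained for gluons in multiplet bases [9]. A Fourier transform on the symmetric group [10,11] is faster than that method from six to eleven gluons, but remains factorial. Exact sums are also obtained in [12] by projection onto an orthogonal basis. The generator of [13] works at leading color and needs the exact sum only to re-weight accepted events. The complexity of color and helicity sums is also the subject of [14]. Finally, one can sample colors and helicities [7,8], at the price of an extra variance that is usually assessed numerically.

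This paper gives a method for the processes of [4] whose cost grows more slowly than all of these bounds. For $n$ gluons and a bounded number of other legs, the comparison is as follows.

| Quantity | Earlier methods | This paper |
|---|---|---|
| One color-dressed amplitude | $3^n$ | $n^22^n$ |
| Exact color sum, fixed helicities | $17^n$ | $n^29^n$ |
| Exact color and helicity sum | $33^n$ | $n^217^n$ |
| The same sum, to guaranteed relative precision | $5.65^n$ | $2.96^n$ |

The entry $33^n$ is the cost of the usual recursion with all currents shared. The entry $5.65^n$ combines that recursion with the variance bound of [15]. The last line is the main result: asymptotically, the full sum costs less than a single amplitude does in the usual recursion.

Several ingredients come from other fields. Fast subset convolution is due to Björklund, Husfeldt, Kaski and Koivisto [16]. Versions with several states per element appear in [17], and the treatment of anticommuting variables through Clifford algebras is Włodarczyk's [18]. Related subset methods are used in diagrammatic Monte Carlo [19]. Continuous color and polarization vectors were used in [7]. Meyer and Avron [15] determined the worst-case variance of random product vectors. That entropy rather than variance sets the necessary sample size is a principle of Chatterjee and Diaconis [20], whose truncation argument we follow. Our contribution is the accelerated recursion for gauge theory amplitudes, a sharp sample-size exponent valid for every amplitude, and the resulting guarantee for event generation.

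Section 2 derives the algorithm and its cost. Section 3 describes its use in a generator and its limitations, and Section 4 is a summary. The appendices contain two technical steps and a lower bound.

## 2 Formalism

We adopt the setting of [4]. The cross section for a test function $\mathcal B$ of the momenta is

$$
\sigma(\mathcal B)=\sum_y\int d^4k_1\,d^4k_2\,d\Phi\;\mathcal P_{y_1}(k_1)\,\mathcal P_{y_2}(k_2)\;\mathrm{flux}\;\mathcal S_y\,\Theta\,|\mathcal M_y|^2\,\mathcal B . \tag{1}
$$

Here $y$ labels subprocesses, the $\mathcal P$ are parton densities, $\mathcal S_y$ contains averaging and symmetry factors, and $\Theta$ imposes the cuts. A phase space sampler produces trial events $(y,k_1,\dots,k_{n+2})$ with weight

$$
W=R\,|\mathcal M_y|^2,\qquad \sigma(\mathcal B)=\mathbb E[W\mathcal B]. \tag{2}
$$

The factor $R$ is the rest of the integrand divided by the sampling density. We take $R\ge0$, since a sign can be carried along separately. The sampler is arbitrary.

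An off-shell parton has momentum $k_j=x_jp_j+k_{jT}$, where $p_j$ is the light-like hadron momentum. The matrix element is defined by the following prescriptions.

* An off-shell gluon is replaced by an auxiliary quark line with end momenta $k_j$ and $0$. Its vertices are $g_sT^ap_j^\mu$, and its propagator for momentum $q$ is $1/(p_j\cdot q)$ [2].
* An off-shell quark is replaced by an auxiliary quark with momentum $k_j$ and a non-propagating auxiliary photon with momentum $0$, which couples it to the ordinary quark. The auxiliary quark has propagator $i\gamma\cdot p_j/(2p_j\cdot q)$ [3].

The amplitude is multiplied by a known kinematical factor, and its square is summed over the auxiliary colors. An off-shell quark also requires a sum over two helicity assignments, which we count as separate subprocesses.

We use only three properties of these rules. There are finitely many fields, the vertices are polynomial in the momenta, and a propagator depends only on its field and its momentum.

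Label the external legs, auxiliary ones included, by $i=0,\dots,m$, so that $m\le n+3$. Let $b$ of them be bosons and $f$ fermions. Leg $i$ has $d_i$ color and helicity states: 16 for a gluon, 6 for a quark, and at most 3 otherwise. The amplitude is a tensor $A$, and

$$
|\mathcal M_y|^2=\|A\|^2=\sum_{a_0,\dots,a_m}|A_{a_0\dots a_m}|^2 . \tag{3}
$$

We assume that no propagator in a graph of the process is singular. Cost means the number of complex arithmetic operations and random number calls. Constants in $O(\cdot)$ do not depend on $n$ or on the momenta.

### 2.1 Event generation

#### 2.1.1 Sampling of colors and helicities

Draw independent vectors $v_i$, uniformly on the sphere of radius $\sqrt{d_i}$ in $\mathbb C^{d_i}$. We call $v=(v_0,\dots,v_m)$ a *probe*. The contraction

$$
A(v)=\sum_{a_0,\dots,a_m}A_{a_0\dots a_m}\,v_{0,a_0}\cdots v_{m,a_m} \tag{4}
$$

is a single amplitude, in which each external wave function is a superposition of color and helicity states. Since $\mathbb E[v_{i,a}v_{i,a'}^*]=\delta_{aa'}$, the number $|A(v)|^2$ is an unbiased estimate of (3). It is exact if $A=0$. Otherwise, put $X=|A(v)|^2/\|A\|^2$, so that $\mathbb EX=1$.

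Appendix A shows that for every tensor and every real $s\ge0$,

$$
\mathbb E X^{1+s}\le\prod_{i=0}^m\mu_{d_i}(s),\qquad \mu_d(s)=d^{\,s}\prod_{j=2}^d\Big(1+\frac sj\Big)^{-1}. \tag{5}
$$

The case $s=1$ is the variance bound of [15],

$$
\mathbb EX^2\le Q=\prod_i\frac{2d_i}{d_i+1}. \tag{6}
$$

The variance can be dominated by probes that contribute almost nothing to the mean, and small $s$ gives a better exponent. Define

$$
h_d=\ln d-\sum_{j=2}^d\frac1j,\qquad w_d=\sum_{j=2}^d\frac1{j^2}<1,\qquad H=\sum_ih_{d_i},\qquad \Omega=\sum_iw_{d_i}. \tag{7}
$$

From $\ln(1+x)\ge x-x^2/2$ for $x\ge0$ we get $\ln\mu_d(s)\le sh_d+s^2w_d/2$. For any $t>0$, therefore,

$$
\mathbb E\big[X\,1_{X>t}\big]\le t^{-s}\,\mathbb EX^{1+s}\le\exp\!\big(-s(\ln t-H)+s^2\Omega/2\big).
$$

Given $0<\delta<1$, the choice $s=\sqrt{2\ln(1/\delta)/\Omega}$ yields

$$
\mathbb E\big[X\,1_{X>t(\delta)}\big]\le\delta,\qquad t(\delta)=\exp\!\Big(H+\sqrt{2\Omega\ln(1/\delta)}\Big). \tag{8}
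$$

Let $\bar X$ be the average over $K$ independent probes, and split $X=X1_{X\le t}+X1_{X>t}$ at $t=t(\delta)$. The first part has variance at most $t\,\mathbb EX=t$. The second is non-negative with mean at most $\delta$. The triangle and Cauchy–Schwarz inequalities give

$$
\mathbb E|\bar X-1|\le\sqrt{t(\delta)/K}+2\delta .
$$

Eq. (6) also gives $\mathbb E|\bar X-1|\le\sqrt{(Q-1)/K}$. For $0<\varepsilon<1$ we conclude that

$$
K=\Big\lceil\varepsilon^{-2}\min\{Q-1,\;4\,t(\varepsilon/4)\}\Big\rceil
\quad\Longrightarrow\quad \mathbb E|\bar X-1|\le\varepsilon . \tag{9}
$$

This bounds the *relative* error at each phase space point, however strongly the graphs cancel. By Markov's inequality the error exceeds $4\varepsilon$ with probability at most $1/4$. If one needs a value with confidence $1-\eta$, the median of $O(\ln(1/\eta))$ repetitions provides it. For event weights we use the plain average, which is unbiased.

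Appendix C shows that the exponential rate $H$ cannot be lowered, for general tensors, by any other choice of probes or non-negative weights.

#### 2.1.2 Un-weighting

Replace $W$ by

$$
\hat W=\frac RK\sum_{\kappa=1}^K|A(v^{(\kappa)})|^2=W\bar X \tag{10}
$$

and apply the partial un-weighting of [4] with a fixed threshold $W_0$. A trial event is then accepted with probability $\min(1,\hat W/W_0)$ and receives the weight $\max(\hat W,W_0)$. The product of these two numbers is $\hat W$, whose mean over the probes is $W$. All cross sections and distributions are therefore exactly unbiased, for every $K$.

With $K$ as in (9), the efficiency is preserved too. Because $\mathbb E\bar X=1$, we have $\mathbb E(\bar X-1)_+=\mathbb E(1-\bar X)_+\le\varepsilon/2$. Put $u=W/W_0$. The inequality $\min(1,u\bar X)\ge\min(1,u)\min(1,\bar X)$ and Jensen's inequality give

$$
(1-\varepsilon/2)\min(1,u)\le\mathbb E\min(1,u\bar X)\le\min(1,u). \tag{11}
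$$

The acceptance rate is thus at least $1-\varepsilon/2$ times the rate with exact sums. The normalized density of accepted events obeys the same lower bound, so the two distributions differ by at most $\varepsilon/2$ in total variation. Furthermore,

$$
\mathbb E(\hat W-W_0)_+\le(W-W_0)_++\varepsilon W/2 . \tag{12}
$$

The fraction of the cross section carried by weight in excess of the threshold therefore grows by at most $\varepsilon/2$.

### 2.2 Matrix elements

#### 2.2.1 The recursion

For the legs $i=1,\dots,m$ introduce symbols $\xi_{i,a}$ with $\xi_{i,a}\xi_{i,a'}=0$. Symbols of different legs anticommute if both legs are fermions, and commute otherwise. They generate an algebra $\mathcal N$. A basis is formed by the ordered products $\xi_{S,a}$, where $S$ is a set of legs and $a$ assigns a state to each leg in $S$. We call $|S|$ the degree.

Let $\phi$ be the list of all field components, together with those derivatives that occur in the field equations. The interaction terms in these equations are then a fixed list $V(\phi)$ of polynomials, without constant or linear terms. Let $u_{i,a}$ be the external wave functions, with the appropriate momentum factors in the derivative entries. The Dyson–Schwinger recursion [5,6,21] reads

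$$
\phi_1=\sum_{i=1}^m\sum_au_{i,a}\,\xi_{i,a},\qquad
\phi_k=G\,\big[V(\phi_1+\dots+\phi_{k-1})\big]_k\quad(1<k<m). \tag{13}
$$

Here $[\,\cdot\,]_k$ is the part of degree $k$. On the coefficient of $\xi_{S,a}$, the map $G$ applies the propagator and the derivative factors for the total momentum of $S$. Singular entries of $G$ belong to no graph of the process and are set to zero.

Up to a common phase, $A_{a_0a}$ is the coefficient of $\xi_{\{1,\dots,m\},a}$ in $V(\phi_1+\dots+\phi_{m-1})$, contracted with $u_{0,a_0}$. All fermion signs are supplied by the algebra.

In a product of two basis elements, each leg occurs in the first factor, in the second, or in neither. Direct multiplication in $\mathcal N$ therefore takes $\prod_i(2d_i+1)$ terms. This gives the bases 3, 17 and 33 in the table, for $d_i=1$, 8 and 16.

#### 2.2.2 Changing the algebra

Let $\mathcal A$ be an associative algebra with a basis $e_{S,a}$, labeled in the same way, that has two properties:

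1. If $S\cap T=\emptyset$, then $e_{S,a}e_{T,a'}$ is given by the same rule as in $\mathcal N$.
2. If $S\cap T\ne\emptyset$, then $e_{S,a}e_{T,a'}$ is a combination of basis elements of degree less than $|S|+|T|$.

Let $\iota$ be the linear map $\xi_{S,a}\mapsto e_{S,a}$. Let $\pi_k$ keep the terms of degree $k$ and map them back to $\mathcal N$. If $x_1,\dots,x_j\in\mathcal N$ are homogeneous with degrees adding up to $k$, then

$$
x_1\cdots x_j=\pi_k\big(\iota(x_1)\cdots\iota(x_j)\big). \tag{14}
$$

By multilinearity it suffices to prove this for basis elements. If their sets are pairwise disjoint, it is property 1. If not, the left side vanishes. On the right side the degree falls below its nominal value at the first overlap. Each later factor raises it by at most its own degree, so $\pi_k$ gives zero.

The recursion can thus be run in $\mathcal A$, in whichever representation makes products cheap. For each ordered monomial $\phi^{\alpha_1}\cdots\phi^{\alpha_J}$ in $V$, store the partial products

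$$
P_{1,k}=\iota(\phi_k^{\alpha_1}),\qquad P_{j,k}=\sum_{l=1}^{k-1}P_{j-1,l}\;\iota(\phi^{\alpha_j}_{k-l})\quad(2\le j\le J). \tag{15}
$$

For $j\ge2$ these involve only currents of degree below $k$. Step $k$ consists of evaluating (15), transforming back to the basis $e_{S,a}$, applying $\pi_k$ and $G$, and transforming the new current forward. By (14) and induction on $k$, this reproduces (13) exactly. In particular, gauge invariance is unaffected.

Suppose a product or a sum in the chosen representation costs at most $C_\times$, and a transform costs $C_T$. The whole recursion then costs

$$
O(m^2C_\times+mC_T). \tag{16}
$$

#### 2.2.3 A single amplitude

To obtain $A(v)$, each leg needs only one symbol, with wave function $\sum_av_{i,a}u_{i,a}$. For a boson take a central generator $z_i$ with $z_i^2=1$. For the fermions take Clifford generators with $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2\delta_{ij}$. Then

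$$
e_Se_T=\pm e_{S\triangle T},\qquad |S\triangle T|=|S|+|T|-2|S\cap T|,
$$

and both properties hold.

An element of this algebra is represented by its values at the points $z_i=\pm1$. There are at most $2^b$ points, and each value is a square matrix of size at most $2^{\lceil f/2\rceil}$. Appendix B shows that $C_T=O(m2^m)$.

Let $\tau\ge2$ be such that $\ell\times\ell$ matrices can be multiplied in $O(\ell^\tau)$ operations. Then $C_\times=O(2^{b+\tau f/2})$, and (16) shows that one amplitude costs

$$
O\big(n^2\,2^{\,b+\tau f/2}\big) \tag{17}
$$

operations, with $O(n2^n)$ stored numbers. For bounded $f$ the cost is $O(n^22^n)$. Even for a purely fermionic process with ordinary matrix multiplication, $\tau=3$, the base is $2\sqrt2<3$.

#### 2.2.4 Exact sums

Now keep all $d_i$ symbols of each leg. Leave the fermionic symbols as they are, and replace the bosonic ones by central generators with

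$$
z_{i,a}z_{i,a'}=\delta_{aa'}z_{i,a}.
$$

An overlapping product is either zero or of degree $|S\cup T|<|S|+|T|$, so both properties hold again.

For one boson, the invertible map

$$
c_0+\sum_ac_az_a\;\longmapsto\;(c_0,\;c_0+c_1,\;\dots,\;c_0+c_d)
$$

turns multiplication into $d+1$ independent products. Applied leg by leg, it gives $C_T=O(m\prod_i(d_i+1))$. The fermionic symbols are multiplied directly. By (16), all components of $A$, and hence their summed squares, cost

$$
O\Big(n^2\prod_{\text{bosons}}(d_i+1)\prod_{\text{fermions}}(2d_i+1)\Big). \tag{18}
$$

At fixed helicities a gluon contributes a factor 9 and a quark a factor 7. With helicities included, the factors are 17 and 13. Colorless particles contribute less. For every Standard Model process, the exact color sum therefore costs $O(n^29^n)$, and the exact color and helicity sum costs $O(n^217^n)$.

### 2.3 Cost per event

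Multiplying (9) by (17) gives the main result.

*For every tree-level Standard Model process with zero, one or two off-shell initial-state partons, and at every non-singular phase space point, the weight (10) is unbiased, has mean relative error at most $\varepsilon$, and satisfies (11) and (12). Given $R$, it costs*

$$
O\Big(\frac{n^2}{\varepsilon^2}\,e^{\sqrt{2(n+4)\ln(4/\varepsilon)}}\prod_{\text{bosons}}2e^{h_{d_i}}\prod_{\text{fermions}}2^{\tau/2}e^{h_{d_i}}\Big). \tag{19}
$$

The numbers $h_d$ increase with $d$, because $h_{d+1}-h_d=\ln(1+1/d)-1/(d+1)>0$. The largest factors thus belong to gluons and quarks, for which

$$
e^{h_{16}}<1.4798,\qquad e^{h_6}<1.4075 .
$$

At fixed $\varepsilon$, the prefactor in (19) is $e^{O(\sqrt n)}$. Since $2\times1.4798<2.96$, the cost for a bounded number of fermions is $O(2.96^n)$. This needs no fast matrix multiplication.

For arbitrarily many fermions, $\tau=3$ gives $O(3.99^n)$. By the recent theorem that every $\tau>9/4$ is admissible over $\mathbb C$ [22], and because $2^{9/8}\times1.4075<3.07$, this improves to $O(3.07^n)$.

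### 2.4 Color flows

An event that is passed to a parton shower also needs a color flow. Let $L$ be the number of color lines. In the $U(N)$ theory the tree amplitude is

$$
\sum_{\rho}A_\rho\prod_{l=1}^L\delta_{i_l\,j_{\rho(l)}},
$$

where $\rho$ runs over permutations and the partial amplitudes $A_\rho$ do not depend on $N$ [23]. The leading-color prescription selects $\rho$ with probability proportional to $\sum_{\rm hel}|A_\rho|^2$. This can be done without listing the flows.

Take $N=L$ and fix $i_l=l$. The non-zero entries of the remaining tensor, indexed by anti-colors and helicities, are exactly the non-zero $A_\rho$. The larger gauge group multiplies (17) by a polynomial in $n$. The dimensions $d_i$ now grow with $n$, but $h_d<1-\gamma_E$ for all $d$, where $\gamma_E$ is Euler's constant.

We now use the standard reduction from sampling to counting [24] and fix the states of the legs one at a time. The probability of each candidate state is proportional to the squared norm of the corresponding slice of the tensor. There are $O(n^2)$ such norms along the way. Estimate each by the median method of Section 2.1.1, with relative error $c\varepsilon/n$ and failure probability $c\varepsilon/n^2$.

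Each of the $m+1$ choices is then correct up to $O(c\varepsilon/n)$ in total variation. For a small enough constant $c$, the total error is at most $\varepsilon$. For bounded $f$ and fixed $\varepsilon$ the cost is $(2e^{1-\gamma_E})^ne^{o(n)}=O(3.06^n)$. It is paid only for accepted events and does not affect their weights.

### 2.5 MPI

For multi-parton interactions, the weight in [4] contains a product of squared matrix elements, one for each hard scattering. Estimating them with independent probes keeps the product unbiased. Independence and a telescoping sum give

$$
\mathbb E\Big|\prod_j\bar X_j-1\Big|\le\sum_j\mathbb E|\bar X_j-1| .
$$

The errors and the costs of the scatterings therefore add, and Section 2.1.2 applies with the total error.

## 3 Usage

### 3.1 Generation procedure

The method replaces only the matrix element routine. Parton densities, cuts and the phase space sampler stay as they are. Once the sampler and the threshold $W_0$ are fixed, a trial proceeds as follows.

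1. Generate a subprocess and momenta, apply the cuts, and compute $R$.
2. Tabulate $G$ for all subsets of legs.
3. Draw $K$ probes by normalizing complex Gaussian vectors, and evaluate each $A(v)$ as in Section 2.2.3.
4. Form $\hat W$ and un-weight as in Section 2.1.2.
5. If the event is accepted and a color flow is wanted, apply Section 2.4.

For weighted events a small $K$ may be preferable. By (6), any $K$ gives

$$
\mathbb E\hat W^2\le\Big(1+\frac{Q-1}K\Big)\,\mathbb EW^2 . \tag{20}
$$

### 3.2 Finite multiplicity

For a bosonic theory written with cubic vertices, the vertex evaluations can be counted exactly. The plain recursion needs one for each unordered pair of disjoint non-empty subsets, which makes $(3^m-2^{m+1}+1)/2$.

The transformed recursion needs one for each point $z$ and each unordered pair of positive degrees with sum at most $m$. There are $\lfloor m^2/4\rfloor$ such pairs. Half of the points suffice, because a current of degree $k$ changes by $(-1)^k$ under $z\to-z$.

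| $m$ | 6 | 8 | 10 | 12 | 16 |
|---|---|---|---|---|---|
| Plain | 301 | 3025 | 28501 | 261625 | 21457825 |
| Transformed | 288 | 2048 | 12800 | 73728 | 2097152 |

These counts omit the transforms, as well as optimizations such as skipping vanishing currents. They are not predictions of running time.

### 3.3 Limitations

The base 2.96 is asymptotic. At multiplicities of present interest, the minimum in (9) is attained by $Q-1$. The guaranteed cost then grows by $64/17\approx3.76$ per gluon, apart from the factor $n^2$, compared with $96/17\approx5.65$ for the usual recursion. Likewise, (18) improves the growth rate of exact sums, but is not expected to outrun [10] at the multiplicities tested there.

The transforms add up currents that can differ greatly in size, so floating-point stability must be examined in an implementation. The bounds also do not cover the cost or the efficiency of the phase space sampler. Eq. (11) says that its efficiency, whatever it is, is essentially retained.

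## 4 Summary

An algorithm for tree-level event generation with $k_T$-dependent initial states was given, with proven matrix element cost at any multiplicity. Evaluating the vertices in a modified algebra lowers the cost per gluon from 3 to 2 for one amplitude, and from 17 to 9 for the exact color sum. Random probes give the full color and helicity sum for an additional factor below 1.48 per gluon. The resulting weights are unbiased, have a controlled relative error throughout phase space, and preserve the un-weighting efficiency. They cost $O(2.96^n)$ operations for a bounded number of fermions, and $O(3.07^n)$ in general.

## A The moment inequality

Let $v$ be uniform on the sphere of radius $\sqrt d$ in $\mathbb C^d$, and let $c\in\mathbb C^d$. By unitary invariance, $|\sum_ac_av_a|^2$ is distributed as $\|c\|^2Z_d$. Here $Z_1=1$, and for $d\ge2$ the ratio $Z_d/d$ has density $(d-1)(1-x)^{d-2}$ on $[0,1]$. With $q=1+s$,

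$$
\mathbb EZ_d^{\,q}=d^{1+s}\,\frac{\Gamma(2+s)\,\Gamma(d)}{\Gamma(d+1+s)}=\mu_d(s). \tag{21}
$$

This proves (5) for one leg.

The extension to more legs is the usual tensorization argument. Let $A^{(a)}$ be the slice of $A$ with last index $a$, and let $v'=(v_0,\dots,v_{m-1})$. Averaging over $v_m$ first gives

$$
\mathbb E|A(v)|^{2q}=\mu_{d_m}(s)\;\mathbb E\Big(\sum_a|A^{(a)}(v')|^2\Big)^q .
$$

Since $q\ge1$, Minkowski's inequality and the induction hypothesis give

$$
\Big[\mathbb E\Big(\sum_a|A^{(a)}(v')|^2\Big)^q\Big]^{1/q}
\le\sum_a\Big[\mathbb E|A^{(a)}(v')|^{2q}\Big]^{1/q}
\le\Big[\prod_{i<m}\mu_{d_i}(s)\Big]^{1/q}\sum_a\|A^{(a)}\|^2 .
$$

The last sum equals $\|A\|^2$, and (5) follows. Equality holds for product tensors.

## B The transform

If necessary, add an unused Clifford generator so that their number is $2r$. Use the Jordan–Wigner representation

$$
\Gamma_{2j-1}=\sigma_3^{\otimes(j-1)}\otimes\sigma_1\otimes1^{\otimes(r-j)},\qquad
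\Gamma_{2j}=\sigma_3^{\otimes(j-1)}\otimes\sigma_2\otimes1^{\otimes(r-j)}.
$$

Each ordered product of generators is a power of $i$ times a tensor product of Pauli and unit matrices. All $4^r$ such tensor products occur, because $-i\Gamma_{2j-1}\Gamma_{2j}$ is $\sigma_3$ in position $j$, from which $\sigma_1$ and $\sigma_2$ in each single position follow. There are also $4^r$ ordered products, so the correspondence is one-to-one.

After this relabeling with phases, the transform is a Kronecker product of the invertible maps

$$
(c_0,c_1)\mapsto(c_0+c_1,\;c_0-c_1),\qquad
(c_0,c_1,c_2,c_3)\mapsto\begin{pmatrix}c_0+c_3&c_1-ic_2\\c_1+ic_2&c_0-c_3\end{pmatrix}.
$$

There is one map of the first kind for each bosonic generator, and there are $r$ of the second kind. Applying one map, or its inverse, to the whole array takes $O(2^m)$ operations. Hence $C_T=O(m2^m)$.

## C Optimality of the sampling exponent

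Consider $\nu$ legs of dimension $d\ge2$ and any estimator

$$
E=\sum_{\kappa=1}^Kc_\kappa\,|A(v^{(\kappa)})|^2,\qquad c_\kappa\ge0,
$$

that is unbiased for $\|A\|^2$ for all $A$. The weights and the product vectors may have any joint distribution that does not depend on $A$. This includes uniform sampling of discrete states, random phases, and correlated probes. By rescaling the weights we may assume that each vector in a probe has norm $\sqrt d$. Suppose that $K\le e^{\nu(h_d-2\eta)}$ for some $\eta>0$.

Let $A$ be a tensor product of $\nu$ independent uniform unit vectors, so that $\|A\|=1$. Given the probes, each $X_\kappa=|A(v^{(\kappa)})|^2$ is distributed as a product $Z$ of $\nu$ independent copies of $Z_d$. Unbiasedness then implies $\mathbb E\sum_\kappa c_\kappa=1$.

Put $t=e^{\nu(h_d-\eta)}$. By Markov's inequality, the probability that some $X_\kappa$ exceeds $t$ is at most $K/t\le e^{-\nu\eta}$.

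Under the probability measure re-weighted by $Z$, the factors of $Z$ remain independent. Differentiating the logarithm of (21) at $s=0$ shows that their logarithms have mean $h_d$ and variance $w_d$. Chebyshev's inequality gives

$$
\mathbb E\sum_\kappa c_\kappa X_\kappa1_{X_\kappa\le t}=\mathbb E\big[Z\,1_{Z\le t}\big]\le\frac{w_d}{\nu\eta^2}.
$$

One more application of Markov's inequality yields

$$
\Pr\big(E\ge\tfrac12\big)\le e^{-\nu\eta}+\frac{2w_d}{\nu\eta^2}.
$$

This holds on average over $A$, and hence for some fixed $A$ of norm one. For that tensor the estimator returns less than half the true value, with probability tending to one as $\nu\to\infty$. The rate $e^{h_d}$ per leg is therefore optimal for estimators of this form. The argument concerns general tensors, and does not exclude a gain from special properties of QCD amplitudes.
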